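\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Assumption}[Def]{Assumption}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mbbh}{\mathbb{H}}
\newcommand{\mbbr}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Sig}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\cil}{\xrightarrow{\mcl}}
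\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\cib}{\xrightarrow{\mathbf{B}}}
\newcommand{\tes}{\hat{\theta}_{n}}
\newcommand{\aes}{\hat{\alpha}_{n}}
\newcommand{\ges}{\hat{\gamma}_{n}}
\newcommand{\btes}{\hat{\theta}_{n}^{\mathbf{B}}}
\newcommand{\baes}{\hat{\alpha}_{n}^{\mathbf{B}}}
\newcommand{\bges}{\hat{\gamma}_{n}^{\mathbf{B}}}
\newcommand{\pb}{P^{\mathbf{B}}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title[Uniform validity of the bootstrap for L\'evy driven SDE models]
{Uniform validity of the bootstrap for misspecified ergodic L\'evy driven stochastic differential equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the block weighted bootstrap for the Gaussian quasi-likelihood estimator of a possibly misspecified ergodic stochastic differential equation, observed $n$ times with step $h_n$ up to time $T_n=nh_n$. Uehara proved its consistency for each fixed data-generating structure with Wiener or pure-jump noise. We extend this to every L\'evy noise with all moments, and then determine to what extent the approximation is uniform in the structure. The worst-case coverage of the bootstrap interval can tend to zero. The approximation becomes uniform when convex sets are enlarged by $\delta_n$, and for $nh_n^2\to0$ we give necessary and sufficient conditions on $\delta_n$ and on the number of blocks. Widening the interval by $T_n^{-1+\epsilon}$ then makes it honest, and its length adapts to the size of the jumps and of the misspecification. No procedure can avoid this cost. In particular, among polynomial sampling designs, honest intervals of length $O_p(n^{-1/2})$ at a correctly specified diffusion exist if and only if $nh_n^2\geq T_n^{\epsilon}$ eventually for some $\epsilon>0$.
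\end{abstract}

\maketitle

\section{Introduction}
Let the data come from an ergodic solution of the one-dimensional stochastic differential equation
\begin{equation}\label{dg}
dX_t=A(X_t)dt+C(X_{t-})dZ_t,
\end{equation}
where
\begin{itemize}
\item $Z$ is a L\'evy process with $E[Z_1]=0$ and $\Var[Z_1]=1$, with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$, either of which may vanish;
\item $X_0$ is independent of $Z$, and $(\mcf_t)$ is the filtration generated by $X_0$ and $Z$.
\end{itemize}
We call the collection of $A$, $C$ and the laws of $Z$ and $X_0$ a \emph{structure}. The letter $P$ denotes both a structure and the probability that it induces. The path is observed at the times $t_j=jh_n$, with $h_n\to0$ and $T_n:=nh_n\to\infty$. The statistician fits the model
\begin{equation}\label{Model}
dX_t=a(X_t,\al)dt+c(X_{t-},\gam)dZ_t,\qquad \theta=(\gam,\al)\in\Theta=\Theta_\gam\times\Theta_\al,
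\end{equation}
which need not contain $(A,C)$. Here $\Theta_\gam\subset\mbbr^{p_\gam}$ and $\Theta_\al\subset\mbbr^{p_\al}$ are bounded convex domains, and $p=p_\gam+p_\al$.

The Gaussian quasi maximum likelihood estimator (GQMLE) $\tes=(\ges,\aes)$ converges to an optimal value $\theta^\star$ at a speed that depends on the structure. The rate of $\ges$ is $\sqrt n$ for a correctly specified diffusion \cite{Kes97}. It drops to $\sqrt{T_n}$ when the scale is misspecified \cite{UchYos11}, when the noise has jumps \cite{Mas13}, or both \cite{Ueh19}. Uehara \cite[Theorem 3.7]{Ueh23} showed that a single block weighted bootstrap is consistent in all four cases. His theorem assumes $nh_n^2\to0$, a number of blocks $k_n=O(T_n^\del)$ with $\del\in(1/2,1)$, and a noise which is either a Wiener process or a pure-jump process with Blumenthal--Getoor index below $2$. To our knowledge it is still the strongest result on this problem.

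That theorem concerns one fixed structure. The reason for using such a method, however, is that we do not know which case we are in, and the cases come arbitrarily close to each other. One therefore wants an approximation that is uniform in $P$. Uniform normal approximations for $M$-estimators of Markov chains are given in \cite{HerLedPat12}, and multiplier bootstraps for Markov data are analyzed in \cite{ChoCio25,SamSheMouNau25}. These works keep the normalized variance away from zero, and this is exactly what fails between the rates $\sqrt{T_n}$ and $\sqrt n$. Our results are as follows.
\begin{enumerate}
\item For a fixed structure, the bootstrap is consistent for every L\'evy noise with all moments, provided that $k_n\to\infty$ and $k_n/T_n\to0$. Both conditions on $k_n$ are necessary (Theorem \ref{pointwise}).
\item The approximation is uniform in $P$ after convex sets are enlarged by $\del_n=o(T_n^{-1/2})$. When $nh_n^2\to0$, this holds if and only if $k_n\to\infty$, $T_n\del_n/\sqrt{k_n}\to\infty$, and $\del_n\geq T_n^{-1+\ep}$ eventually for some $\ep>0$ (Theorem \ref{uniform}). No lower bound on the variance is assumed.
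\item The bootstrap interval widened by $\del_n$ is honest, that is, its coverage is asymptotically guaranteed uniformly in $P$. Its length follows the intermediate rates (Theorem \ref{honest}).
\item Without widening, the worst-case coverage can tend to zero. At a correctly specified diffusion, no honest interval of any kind has length $T_n^{-1+o(1)}$ (Theorem \ref{lower}). Since $nh_n^2\to0$ means $n^{-1/2}=o(T_n^{-1})$, the classical design rules out honest adaptation to the rate $\sqrt n$. Such adaptation is possible, after a bias correction, exactly when $nh_n^2$ grows at least like a power of $T_n$.
\end{enumerate}

Several of our tools are classical. The resampling scheme is that of \cite{Ueh23}, which builds on \cite{ChaBos05}. The bias correction, needed only when $nh_n^2\not\to0$, uses the higher order differences of \cite{Sta97,FanZha03}. We replace the Poisson equations of \cite{UchYos11,Ueh19} by Gordin's martingale approximation \cite{Gor69} on the sampling grid; see \cite{Pel12} for its use with triangular arrays. Adding a small quantity to a critical value in order to gain uniformity appears in \cite{AndShi13}. The lower bounds combine the rare-event idea of Bahadur and Savage \cite{BahSav56} with the two-point argument for confidence intervals of \cite{Low97}.

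We use the following notation. The index $n$ is often dropped from $h_n$, $T_n$ and $k_n$. We write $v^{\otimes2}=vv^\top$, $f_t(\theta)=f(X_t,\theta)$ and $\pi(f)=\int fd\pi$. The transition kernel and the generator of $X$ are $\Pi_t$ and $\mca$, and $E_x$ and $E_\pi$ refer to $X_0=x$ and $X_0\sim\pi$. For a signed measure $\mu$ we set $\|\mu\|_g=\sup_{|f|\leq g}|\mu(f)|$. The total variation distance $\|\cdot\|_{TV}$ between probability measures takes values in $[0,1]$. Finally, $|I|$ is the length of an interval or the size of a finite set.

Section \ref{Notations} defines the estimator and the classes of structures. Section \ref{Main} states the main results. Section \ref{Example} treats an explicit model which shows that our conditions are necessary. The proofs are collected in Section \ref{Proofs}.

\section{Gaussian quasi-likelihood estimation and assumptions}\label{Notations}
Throughout, we fix an integer $m\geq1$ and assume that
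\begin{equation}\label{design}
T_n\to\infty,\qquad nh_n^{2m}\to0 .
\end{equation}
The sample is $(X_{t_j})_{j=0}^{n+m-1}$. For $r=1,2$ put
\[
Y_{r,j}=\sum_{l=1}^m\omega_l\,(X_{t_{j-1+l}}-X_{t_{j-1}})^r,\qquad \omega_l=\frac{(-1)^{l+1}}{l}\binom ml,
\]
and let
\[
\ell_{1,j}(\gam)=-\frac12\left\{h\log c^2_{t_{j-1}}(\gam)+\frac{Y_{2,j}}{c^2_{t_{j-1}}(\gam)}\right\},\qquad
\ell_{2,j}(\al,\gam)=\frac{a_{t_{j-1}}(\al)Y_{1,j}-\frac h2a^2_{t_{j-1}}(\al)}{c^2_{t_{j-1}}(\gam)}.
\]
The stepwise GQMLE is a measurable choice of
\[
\ges\in\argmax_{\gam\in\bar\Theta_\gam}\sum_{j=1}^n\ell_{1,j}(\gam),\qquad
\aes\in\argmax_{\al\in\bar\Theta_\al}\sum_{j=1}^n\ell_{2,j}(\al,\ges).
\]
For $m=1$, the design and the estimator are exactly those of \cite{Ueh23}. With $\pi$ the invariant law of $X$, the limit contrasts are
\begin{align*}
\mbbh_1(\gam)&=-\frac12\int\left(\log c^2(x,\gam)+\frac{C^2(x)}{c^2(x,\gam)}\right)\pi(dx),\\
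\mbbh_2(\al,\gam)&=\int\frac{a(x,\al)A(x)-\frac12a^2(x,\al)}{c^2(x,\gam)}\,\pi(dx).
\end{align*}

The following condition on the model is always in force.

\begin{Assumption}\label{Smoothness}
The functions $a$ and $c$ are measurable, and four times continuously differentiable in the parameter up to the boundary. For some $K_0\geq1$ and all $x$, $\theta$ and $0\leq i\leq4$,
\[
|\p_\al^ia(x,\al)|+|\p_\gam^ic(x,\gam)|+|c(x,\gam)|^{-1}\leq K_0(1+|x|^{K_0}).
\]
\end{Assumption}

For even integers $q\geq2$, let $g_q(x)=1+x^q$.

\begin{Def}\label{regular}
A class $\mcp$ of structures is \emph{regular} if there are positive constants $\chi$, $K_1$ and $K_q$, $q=2,4,\dots$, such that every $P\in\mcp$ satisfies the following.
\begin{enumerate}
\item[(R1)] $A$ and $C$ are $K_1$-Lipschitz and $2m$ times differentiable, and their derivatives of orders $0,\dots,2m$ are bounded in absolute value by $K_1(1+|x|^{K_1})$.
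\item[(R2)] $\int z^q\nu(dz)\leq K_q$ and $E[X_0^q]\leq K_q$ for all even $q\geq2$.
\item[(R3)] There is an invariant law $\pi$ such that, for all even $q\geq2$, $t\geq0$ and $x\in\mbbr$,
\[
\pi(g_q)\leq K_q,\qquad \|\Pi_t(x,\cdot)-\pi\|_{g_q}\leq K_qe^{-t/K_q}g_q(x).
\]
\item[(R4)] There is a point $\theta^\star=\theta^\star(P)=(\gam^\star,\al^\star)\in\Theta$, at distance at least $\chi$ from $\p\Theta$, such that on $\Theta$
\[
\mbbh_1(\gam)-\mbbh_1(\gam^\star)\leq-\chi|\gam-\gam^\star|^2,\qquad
\mbbh_2(\al,\gam^\star)-\mbbh_2(\al^\star,\gam^\star)\leq-\chi|\al-\al^\star|^2.
\]
\end{enumerate}
A structure $P$ is regular if $\{P\}$ is a regular class.
\end{Def}

For $m=1$, every structure covered by \cite{Ueh23} is regular. We do not need the dichotomy between Wiener and pure-jump noise, the bound on the Blumenthal--Getoor index, smooth solutions of Poisson equations, or smoothness of $a$ and $c$ in $x$.

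Let $\psi_j(\theta)=(\p_\gam\ell_{1,j}(\gam),\p_\al\ell_{2,j}(\al,\gam))$, and let
\[
\Gam=\begin{pmatrix}\Gam_\gam&O\\ \Gam_{\al\gam}&\Gam_\al\end{pmatrix}
\]
be the Jacobian matrix of $(\p_\gam\mbbh_1,\p_\al\mbbh_2)$ at $\theta^\star$. By (R4) its diagonal blocks are at most $-2\chi I$, so $\Gam$ and $\Gam^{-1}$ are bounded on a regular class. We set
\[
V_n(P)=\lim_{l\to\infty}\frac1{lh_n}\Var_\pi\Bigg[\Gam^{-1}\sum_{j=1}^l\psi_j(\theta^\star)\Bigg].
\]
The limit exists (Section \ref{sec:mart}), and it may be singular. We measure the departure from a diffusion with correctly specified scale by
\[
\kappa(P)=\int z^4\nu(dz)+\sup_{x\in\mbbr}\left(\frac{C^2(x)-c^2(x,\gam^\star)}{1+|x|^{2K_0}}\right)^2 .
\]
This is bounded on a regular class. It vanishes if and only if $Z$ is a Wiener process and $C^2=c^2(\cdot,\gam^\star)$.

\section{Main results}\label{Main}
\subsection{Approximation of the sampling distribution}
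For an integer $1\leq k_n\leq n$, let $\tau_i=\lfloor in/k_n\rfloor$ and $B_i=\{\tau_{i-1}+1,\dots,\tau_i\}$, $1\leq i\leq k_n$. The weights always satisfy the following condition.

\begin{Assumption}\label{weights}
The weights $w_1,w_2,\dots$ are nonnegative, i.i.d.\ and independent of $X$. Their law is fixed, with $E[w_1]=\Var[w_1]=1$.
\end{Assumption}

Define $\btes=(\bges,\baes)$ by
\[
\bges\in\argmax_{\gam\in\bar\Theta_\gam}\sum_{i=1}^{k_n}w_i\sum_{j\in B_i}\ell_{1,j}(\gam),\qquad
\baes\in\argmax_{\al\in\bar\Theta_\al}\sum_{i=1}^{k_n}w_i\sum_{j\in B_i}\ell_{2,j}(\al,\bges).
\]
We write $\pb$ for probability conditional on $X$. Let $\mcl_n$ be the law of $\tes-\theta^\star$ under $P$, and $\mcl_n^{\mathbf B}$ the law of $\btes-\tes$ under $\pb$. We begin with a fixed structure.

\begin{Thm}\label{pointwise}
Let $P$ be regular. Put $A_n=\diag(\sqrt nI_{p_\gam},\sqrt{T_n}I_{p_\al})$ if $\kappa(P)=0$, and $A_n=\sqrt{T_n}I_p$ otherwise. Suppose that
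\begin{equation}\label{range}
k_n\to\infty,\qquad k_n/T_n\to0.
\end{equation}
Then the matrices $\Sig_n=T_n^{-1}A_nV_n(P)A_n$ are bounded. The law of $A_n(\tes-\theta^\star)$ and the $\pb$-law of $A_n(\btes-\tes)$ are both at bounded Lipschitz distance $o_p(1)$ from $N(0,\Sig_n)$. For $m=1$, this conclusion holds for all models and all regular $P$ only if \eqref{range} holds.
\end{Thm}

\begin{Rem}
In \cite{Ueh23} the second bootstrap step uses $\ges$ in place of $\bges$. If $\tilde\al_n^{\mathbf B}$ denotes that version, the Taylor expansion in the proof of Lemma \ref{expansion} gives
\[
\Gam_\al(\tilde\al_n^{\mathbf B}-\aes)=\Gam_{\al\gam}(\bges-\ges)+\Gam_\al(\baes-\aes)+O_p(T_n^{-1}).
\]
By Slutsky's lemma, Theorem \ref{pointwise} thus gives the consistency assertion of \cite[Theorem 3.7]{Ueh23}, in the Kolmogorov distance whenever the limit distribution function is continuous. We use $\bges$ because $\mcl_n^{\mathbf B}$ then estimates $\mcl_n$ itself, so that no Hessian or rate has to be estimated.
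\end{Rem}

Over a class of structures, we need a comparison which is finer than the scale $T_n^{-1/2}$ and does not refer to a rate. For $\del\geq0$ let $F^\del$ be the closed $\del$-neighborhood of a set $F$, and put
\[
\mcd_\del(\mu,\mu')=\sup_{F\ \text{closed convex}}\max\left\{\mu(F)-\mu'(F^\del),\ \mu'(F)-\mu(F^\del)\right\}.
\]
Thus $\mcd_0$ is the usual distance over convex sets. For a positive sequence $(\del_n)$ we consider the conditions
\begin{enumerate}
\item[(C1)] $k_n\to\infty$;
\item[(C2)] $T_n\del_n/\sqrt{k_n}\to\infty$;
\item[(C3)] $\del_n\geq T_n^{-1+\ep}$ for some $\ep>0$ and all large $n$.
\end{enumerate}
When $m=1$, (C3) implies $h_n^m=o(\del_n)$, because $h_n=o(T_n^{-1})$.

\begin{Thm}\label{uniform}
Let $\del_n=o(T_n^{-1/2})$.
\begin{enumerate}
\item If {\rm(C1)--(C3)} hold and $h_n^m=o(\del_n)$, then for every regular class $\mcp$,
\begin{equation}\label{unif}
\sup_{P\in\mcp}E\left[\mcd_{\del_n}(\mcl_n,\mcl_n^{\mathbf B})\right]\to0 .
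\end{equation}
\item Under the same conditions, let $\Lam$ be a fixed matrix with $p$ columns. The expected $\mcd_0$-distance between the images of $\mcl_n$ and $\mcl_n^{\mathbf B}$ under $\Lam$ tends to zero uniformly over
\[
\{P\in\mcp:\ T_n^{-1}\Lam V_n(P)\Lam^\top\geq\del_n^2I\}.
\]
\item Let $m=1$. Then \eqref{unif} holds for every model and every regular class if and only if {\rm(C1)--(C3)} hold.
\end{enumerate}
\end{Thm}

For example, if $nh_n^2\to0$ we may take $k_n=\lceil T_n^{\ep}\rceil$ and $\del_n=T_n^{-1+\ep}$ for any $\ep\in(0,1/2)$. Part (2) then says that, with no enlargement, the bootstrap reproduces every rate between $\sqrt{T_n}$ and $T_n^{1-\ep}$. The rate may differ from one direction to another.

\subsection{Honest confidence intervals}
Fix a unit vector $u\in\mbbr^p$ and $\beta\in(0,1/2)$. We call a sequence of intervals $I_n$, computed from the sample, \emph{honest} for $u^\top\theta^\star$ if
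\begin{equation}\label{cover}
\liminf_{n\to\infty}\inf_{P\in\mcp}P\left(u^\top\theta^\star(P)\in I_n\right)\geq1-\beta
\end{equation}
for every regular class $\mcp$. In particular, the constants of the class are not known to the statistician. Let $\hat z_n$ be the $(1-\beta)$-quantile of $|u^\top(\btes-\tes)|$ under $\pb$, and define
\[
\hat I_n(\del)=\left[u^\top\tes-\hat z_n-\del,\ u^\top\tes+\hat z_n+\del\right].
\]
The ordinary bootstrap interval is $\hat I_n(0)$. Condition (C2) is not needed for coverage, so a small widening is enough even with many blocks.

\begin{Thm}\label{honest}
Suppose that {\rm(C1)} and {\rm(C3)} hold, $h_n^m=o(\del_n)$, and $k_n=o(T_n/\log T_n)$. Then $\hat I_n(\del_n)$ is honest. If $u^\top\theta$ depends only on $\gam$, then uniformly over every regular class,
\begin{equation}\label{length}
|\hat I_n(\del_n)|=2\del_n+O_p\left(\sqrt{\frac1n+\frac{\kappa(P)}{T_n}}\right).
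\end{equation}
\end{Thm}

We now show that \eqref{length} cannot be improved. Suppose that the first coordinate of $\gam$ is a multiplicative parameter:
\begin{equation}\label{mult}
c(x,\gam)=\gam_1\,\tilde c(x,\gam_2,\dots,\gam_{p_\gam}).
\end{equation}
Let $P_0$ be any regular structure with $\kappa(P_0)=0$, bounded $C$, and $\limsup_{|x|\to\infty}A(x)/x<0$. Write $W$ for its Wiener noise. Let $L$ be an independent compound Poisson process with intensity $\lam$ and equally likely jumps $\pm J$. We denote by $P_{\lam,J}$ the structure
\[
dX_t=A(X_t)dt+C(X_{t-})(dW_t+dL_t)
\]
with the initial law of $P_0$. In the normalization of \eqref{dg}, its scale is $sC$ and its noise is $(W+L)/s$, where $s^2=1+\lam J^2$. For small $\lam J^2$ its scale is correctly specified, by \eqref{mult}.

\begin{Thm}\label{lower}
In this setting, let $u^\top\theta=\gam_1$. There is $\lam_0>0$ such that $\{P_{\lam,1}:0\leq\lam\leq2\lam_0\}$ is a regular class, and the following hold.
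\begin{enumerate}
\item Let $\del_n\geq n^{-1/2}$. Honest intervals with $|I_n|=O_p(\del_n)$ under $P_0$ exist if and only if {\rm(C3)} holds. In particular, the length $O_p(n^{-1/2})$ is attainable if and only if $nh_n^2\geq T_n^\ep$ for some $\ep>0$ and all large $n$.
\item There is $\eta_0>0$ such that, for all honest intervals and all sequences $\lam_n\in[0,\lam_0]$,
\[
\liminf_{n\to\infty}P_{\lam_n,1}\left(|I_n|\geq\eta_0\left\{\sqrt{\frac{\kappa(P_{\lam_n,1})}{T_n}}+\frac1{T_n}\right\}\right)>0 .
\]
\item If $nh_n^2\to0$ and \eqref{range} holds, then $\inf_{\lam\leq\lam_0}P_{\lam,1}(\gam_1^\star\in\hat I_n(0))\to0$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The obstruction is simple. Jumps with intensity $o(T_n^{-1})$ are not seen in the sample, yet they move $\gam_1^\star$ by a multiple of $\lam J^2$. Our optimality statements concern rates and not constants. We also do not claim that the logarithm in the block condition of Theorem \ref{honest} is necessary.
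\end{Rem}

\section{An explicit example}\label{Example}
Consider the model and the structure
\begin{align}
&a(x,\al)=\al\in(-1,1),\qquad c(x,\gam)=\gam\in(1/2,2),\label{toy}\\
&P_0:\quad dX_t=-X_tdt+dW_t,\qquad X_0\sim N(0,1/2).\nonumber
\end{align}
They fit the setting of Theorem \ref{lower}, with $\theta^\star(P_0)=(1,0)$. Let $Y_r(B_i)=\sum_{j\in B_i}Y_{r,j}$ and $\bar w=n^{-1}\sum_i|B_i|w_i$. When $\bar w>0$ we have, up to projection onto the parameter space,
\begin{equation}\label{explicit}
\baes=\frac1{T_n\bar w}\sum_{i=1}^{k_n}w_iY_1(B_i),\qquad(\bges)^2=\frac1{T_n\bar w}\sum_{i=1}^{k_n}w_iY_2(B_i).
\end{equation}
The first part of the next proposition gives the necessity statements of Theorems \ref{pointwise} and \ref{uniform}. The second part shows that the barrier near $T_n^{-1}$ remains when the noise is known to be Wiener.

\begin{Prop}\label{sharp}
The following hold for the model \eqref{toy}.
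\begin{enumerate}
\item Let $m=1$. If the conclusion of Theorem \ref{pointwise} holds under $P_0$ and $P_{\lam_0,1}$, then \eqref{range} holds. If $\del_n=o(T_n^{-1/2})$ and \eqref{unif} holds for every regular class, then {\rm(C1)--(C3)} hold.
\item There is a regular class $\mcp\ni P_0$ of Wiener driven structures such that any intervals for $\gam^\star$ satisfying \eqref{cover} on $\mcp$ obey
\[
\liminf_{n\to\infty}P_0\left(|I_n|\geq T_n^{-1-\ep}\right)\geq1-2\beta\qquad\text{for every }\ep>0 .
\]
If \eqref{range} holds and $nh_n^2\leq T_n^{-\eta}$ for some $\eta>0$, then $\inf_{P\in\mcp}P(\gam^\star\in\hat I_n(0))\to0$.
\end{enumerate}
\end{Prop}

\section{Proofs}\label{Proofs}
To prove a statement uniformly over a regular class $\mcp$, it suffices to prove it along an arbitrary sequence $P_n\in\mcp$, and we may pass to subsequences. Until Section \ref{sec:lower} we work under such a sequence and assume $mh\leq1$.

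The symbols $O_p$ and $o_p$ refer to the joint law of the data and the weights. We write $\cib$ for weak convergence of the $\pb$-law in probability. By Markov's inequality, adding an $o_p(1)$ term does not affect $\cib$.

The letter $K$ and the constants implied by $\lesssim$ may change from line to line. They may depend on the class and on the moment order, but not on $n$ or $P$. Likewise, $R(x)$ stands for a bound $K(1+|x|^K)$. By (R2) and (R3), $\sup_tE_x|X_t|^q\leq R(x)$ and $\sup_tE|X_t|^q\lesssim1$ for every $q$. Moreover, if a path functional $\Phi$ satisfies $|E_x\Phi(X)|\leq R(x)$, then the Markov property and (R3) give
\begin{equation}\label{mix}
\left|E[\Phi(X_{t+\cdot})\mid\mcf_s]-E_\pi\Phi(X)\right|\leq e^{-(t-s)/K}R(X_s),\qquad s\leq t.
\end{equation}
We also note that \eqref{design} implies $Th^m=o(\sqrt{Th})$.

\subsection{Auxiliary estimates for blocked sums}

\begin{Lem}\label{small}
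For $q\geq2$ and $t\leq1$,
\begin{align}
&E_x|X_t-x|^q\leq\left(t^{q/2}+t\int|z|^q\nu(dz)\right)R(x),\label{kunita}\\
&|E_xY_{1,1}-hA(x)|+|E_xY_{2,1}-hC^2(x)|\leq h^{m+1}R(x).\label{bias}
\end{align}
\end{Lem}

\begin{proof}
The first bound follows from the inequalities of Burkholder and Kunita \cite[Section 4.4]{App09} and the linear growth of $A$ and $C$.

For the second, let $\mcc^i$ consist of the functions whose derivative of order $i-1$ is locally Lipschitz and whose derivatives up to order $i$ are bounded by $R$, the last one almost everywhere. We have
\[
\mca f(y)=A(y)f'(y)+C^2(y)\left\{\frac{\sigma^2}2f''(y)+\int\!\!\int_0^1(1-s)f''(y+sC(y)z)\,ds\,z^2\nu(dz)\right\}.
\]
By (R1) and (R2), $\mca$ therefore maps $\mcc^{i+2}$ into $\mcc^i$ for $2\leq i\leq2m$. Take $f(y)=(y-x)^r$, for which all bounds carry an additional factor $R(x)$. Applying Dynkin's formula $m$ times gives
\[
E_xf(X_t)=\sum_{i=1}^m\frac{t^i}{i!}\mca^if(x)+\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}\left\{E_x\mca^mf(X_s)-\mca^mf(x)\right\}ds .
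\]
Since $\mca^mf\in\mcc^2$, Taylor's formula, \eqref{kunita} and $|E_xX_s-x|\leq sR(x)$ bound the term in braces by $sR(x)$. Next, $\mca f(x)$ equals $A(x)$ for $r=1$ and $C^2(x)$ for $r=2$. Finally, $\sum_l\omega_ll^i$ equals $1$ for $i=1$ and $0$ for $2\leq i\leq m$. This proves \eqref{bias}.
\end{proof}

We call an array \emph{elementary} if it has the form
\[
\xi_j=hu_0(X_{t_{j-1}})+u_1(X_{t_{j-1}})Y_{1,j}+u_2(X_{t_{j-1}})Y_{2,j},\qquad |u_0|+|u_1|+|u_2|\leq R.
\]
The arrays $\ell_{1,j}$, $\ell_{2,j}$ and their $\theta$-derivatives up to order four are elementary. For an elementary array we put
\[
f=u_0+u_1A+u_2C^2,\quad b(x)=h^{-1}E_x\xi_1,\quad e_j=\xi_j-hb(X_{t_{j-1}}),\quad\bar\xi_j=\xi_j-h\pi(b).
\]
Lemma \ref{small} shows that
\begin{equation}\label{elem}
|b-f|\leq h^mR,\qquad E_xe_1=0,\qquad E_x|e_1|^q\leq hR(x)\quad(q\geq2).
\end{equation}
Along each residue class of $j$ modulo $m$, the $e_j$ are martingale differences. Hence Rosenthal's inequality \cite[Theorem 2.12]{HalHey80} gives, for $q\geq2$ and constants $v_j\geq0$,
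\begin{equation}\label{ros}
\Big(E_x\Big|\sum_jv_je_j\Big|^q\Big)^{1/q}\leq\Big\{\Big(h\sum_jv_j^2\Big)^{1/2}+\Big(h\sum_jv_j^q\Big)^{1/q}\Big\}R(x).
\end{equation}
From now on, $v_j=w_i$ for $j\in B_i$, and $\bar w=n^{-1}\sum_{j=1}^nv_j$. If $k\to\infty$, then $\bar w\cip1$. We also write $\rho_n^2=h+\kappa(P_n)$.

\begin{Lem}\label{bsum}
Let $k\leq T$. The following statements hold, and they remain true with all weights replaced by $1$.
\begin{enumerate}
\item For an elementary array, $\sum_{j=1}^nv_j\bar\xi_j=O_p(\sqrt T)$. For $\xi_j=\p_\gam\ell_{1,j}(\gam^\star)$, this sum is $O_p(\rho_n\sqrt T)$.
\item If $\xi_j(\theta)$ is a derivative of $\ell_{1,j}$ or $\ell_{2,j}$ of order $0,\dots,3$, then
\[
\sup_{\theta\in\bar\Theta}\Big|\frac1T\sum_{j=1}^nv_j\xi_j(\theta)-\bar w\,\pi(f(\cdot,\theta))\Big|=o_p(1).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $I$ be a set of consecutive indices and $\bar b=b-\pi(b)$. By \eqref{mix}, $|E[\bar b(X_s)^\top\bar b(X_t)]|\lesssim e^{-|t-s|/K}$. Also, $e_j$ and $e_{j'}$ are orthogonal for $|j-j'|\geq m$. Therefore $E|\sum_{j\in I}\bar\xi_j|^2\lesssim|I|h$, and
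\[
E\Big|\sum_{j=1}^nv_j\bar\xi_j\Big|^2=E\Big|\sum_{j=1}^n\bar\xi_j\Big|^2+\sum_{i=1}^kE\Big|\sum_{j\in B_i}\bar\xi_j\Big|^2\lesssim T.
\]
For $\xi_j=\p_\gam\ell_{1,j}(\gam^\star)$ we have $u_1=0$ and $f=c^{-3}\p_\gam c\,(C^2-c^2)$ at $\gam^\star$. So $|b|\leq\rho_nR$, and \eqref{kunita} with $q=4$ gives $E|e_j|^2\lesssim h\rho_n^2$. The above bounds thus gain a factor $\rho_n^2$.

(2) Condition on the weights and take $q>p$. We use Sobolev's inequality $\sup_\Theta|F|^q\lesssim\int_\Theta(|F|^q+|\p_\theta F|^q)d\theta$ together with \eqref{ros}. Since $T/k\geq1$, the conditional $L^q$ norm of $\sup_\theta|\sum_jv_je_j(\theta)|$ is at most
\[
K\Big(\frac Tk\sum_{i=1}^kw_i^2\Big)^{1/2}=O_p(\sqrt T).
\]
The function $\theta\mapsto n^{-1}\sum_jv_j\bar b(X_{t_{j-1}},\theta)$ is $o_p(1)$ at each point by (1), and its Lipschitz constant is $O_p(1)$. Hence it is $o_p(1)$ uniformly. It remains to use $|b-f|\leq h^mR$.
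\end{proof}

In the rest of the proofs, $\Lam$ is of one of two kinds:
\begin{itemize}
\item a fixed matrix with $p$ columns;
\item the matrix $\diag(h^{-1/2}I_{p_\gam},I_{p_\al})$, allowed only if $\kappa(P_n)=0$ for all $n$.
\end{itemize}
We put
\[
\phi_j=-\Lam\Gam^{-1}\bar\psi_j(\theta^\star),\qquad S_i=\sum_{j\in B_i}\phi_j,\qquad\Sig_n=\Lam V_n(P_n)\Lam^\top .
\]

\begin{Lem}\label{expansion}
We have $\ges-\gam^\star=O_p(\rho_n/\sqrt T)$ and
\begin{equation}\label{exp1}
T\Lam(\tes-\theta^\star)=\sum_{j=1}^n\phi_j+O_p(1+\|\Lam\|Th^m).
\end{equation}
If $k\to\infty$ and $k\leq T$, then also $\bges-\gam^\star=O_p(\rho_n/\sqrt T)$ and
\begin{equation}\label{exp2}
\bar wT\Lam(\btes-\tes)=\sum_{i=1}^k(w_i-1)S_i-(\bar w-1)\sum_{j=1}^n\phi_j+O_p(1+\|\Lam\|Th^m).
\end{equation}
\end{Lem}

\begin{proof}
Lemma \ref{bsum}(2) and (R4) give $\bges-\gam^\star\cip0$. Since $\mbbh_2$ is uniformly Lipschitz in $\gam$, they then give $\baes-\al^\star\cip0$. So, with probability tending to one, $\btes$ is a zero of $\Psi(\theta)=\sum_jv_j\psi_j(\theta)$.

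The function $f$ attached to $\psi_j(\theta^\star)$ satisfies $\pi(f)=0$ by (R4). Hence \eqref{elem} and Lemma \ref{bsum} give
\[
\Psi(\theta^\star)=\sum_jv_j\bar\psi_j(\theta^\star)+O_p(Th^m)=O_p(\sqrt T),\qquad
\p_\theta\Psi(\theta^\star)=\bar wT\Gam+O_p(\sqrt T),
\]
and $\sup_\theta|\p_\theta^2\Psi|=O_p(T)$. Taylor's formula first yields $\btes-\theta^\star=O_p(T^{-1/2})$, and then
\[
\bar wT(\btes-\theta^\star)=-\Gam^{-1}\sum_jv_j\bar\psi_j(\theta^\star)+O_p(1+Th^m).
\]
The first $p_\gam$ components of $\Psi$ do not involve $\al$, and at $\gam^\star$ they are $O_p(\rho_n\sqrt T)$. The same argument, applied to them alone, gives $\bges-\gam^\star=O_p(\rho_n/\sqrt T)$. It also shows that the $\gam$-component of the last remainder is $O_p(\rho_n+Th^m)$. For the second kind of $\Lam$ we have $\rho_n=\sqrt h$. Thus, for both kinds,
\[
\bar wT\Lam(\btes-\theta^\star)=\sum_iw_iS_i+O_p(1+\|\Lam\|Th^m).
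\]
With all weights equal to $1$ we obtain the claims about $\tes$. Subtracting $\bar w$ times \eqref{exp1} gives \eqref{exp2}.
\end{proof}

It is important that $\bar w$ is kept as an exact scalar factor. Its fluctuation is of order $k^{-1/2}$, and treating it as a general matrix error would mix directions with different rates.

\subsection{A limit theorem without a variance lower bound}\label{sec:mart}
For both kinds of $\Lam$ we can write $\phi_j=hb(X_{t_{j-1}})+e_j$, where
\[
\pi(b)=0,\qquad|b|\leq R,\qquad E_xe_1=0,\qquad E_x|e_1|^q\leq hR(x)\quad(q\geq2).
\]
For the first kind this is \eqref{elem}. For the second kind only the $\gam$-component needs checking. There $f=0$, so the bound on $b$ is $h^{m-1/2}R$. Also $u_1=0$ and $\nu=0$, so \eqref{kunita} bounds the $q$-th moment of $e_1$ by $h^{-q/2}h^qR\leq hR$. In particular \eqref{ros} applies to these $e_j$.

Let $\mcg_j=\mcf_{t_{j+m-1}}$, and define
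\[
G_j=\sum_{l>j}E[\phi_l\mid\mcg_j],\qquad d_j=\phi_j+G_j-G_{j-1},\qquad M_i=\sum_{j\in B_i}d_j .
\]
For $l\geq j+m$, the $l$-th term of $G_j$ equals $h\,\Pi_{(l-j-m)h}b(X_{t_{j+m-1}})$. By (R3) the series converges, and
\begin{equation}\label{G}
E_x|G_0|^q\leq R(x)\quad(q\geq2),\qquad E_\pi G_0=0 .
\end{equation}
By the Markov property, $G_j$ is a function of $(X_{t_j},\dots,X_{t_{j+m-1}})$, and $d_j$ is a function of $(X_{t_{j-1}},\dots,X_{t_{j+m-1}})$. These functions do not depend on $j$ or on the initial law. The $d_j$ are $(\mcg_j)$-martingale differences, and
\begin{equation}\label{cob}
S_i=M_i+G_{\tau_{i-1}}-G_{\tau_i}.
\end{equation}
Because the terms $G_j-G_{j-1}$ telescope, the limit defining $V_n$ exists and $E_\pi d_1^{\otimes2}=h\Sig_n$.

Put $n_1=\lceil1/h\rceil$. By \eqref{ros} and \eqref{G}, every moment of $\sum_{j\leq n_1}d_j$ under $E_x$ is bounded by $R(x)$. Burkholder's inequality then gives
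\begin{equation}\label{cell}
E_x\Big(\sum_{j=1}^{n_1}|d_j|^2\Big)^q\leq R(x)\qquad(q\geq1).
\end{equation}
In particular, $\Sig_n$ is bounded. We cut a range of indices into \emph{cells} of $n_1$ consecutive indices, the last of which may be shorter. Applying \eqref{mix} with $s=0$ to each cell, we obtain
\begin{equation}\label{mean}
\Big|E\sum_{j=l+1}^{l'}d_j^{\otimes2}-(l'-l)h\Sig_n\Big|\lesssim e^{-lh/K},\qquad0\leq l<l'.
\end{equation}

Now let $r_n\geq T^\ep$ for some $\ep\in(0,1)$, and set
\[
D_n=(T\Sig_n+r_n^2I)^{1/2},\qquad U_n=D_n^{-1}T\Sig_nD_n^{-1}=I-r_n^2D_n^{-2}.
\]
Since $O\leq U_n\leq I$, we may assume that $U_n\to U$.

\begin{Lem}\label{fclt}
We have $D_n^{-1}\sum_{j=1}^nd_j\cil N(0,U)$. If $k\to\infty$, then
\[
\max_{i\leq k}|D_n^{-1}M_i|\cip0,\qquad\sum_{i=1}^k(D_n^{-1}M_i)^{\otimes2}\cip U .
\]
\end{Lem}

\begin{proof}
Fix a unit vector $y$ and $t\in(0,1]$, and let $\tilde d_j=y^\top D_n^{-1}d_j$. Cut $\{1,\dots,\lfloor nt\rfloor\}$ into at most $T+1$ cells, and let $Q_s$ be the sum of $\tilde d_j^{\,2}$ over the $s$-th cell. Since $\|D_n^{-1}\|\leq T^{-\ep}$, \eqref{cell} and \eqref{mean} give
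\[
EQ_s^q\lesssim T^{-2\ep q},\qquad\sum_sEQ_s\to t\,y^\top Uy\leq1 .
\]
For $q\geq2$ we have $Q_s^2\leq T^{-\ep}Q_s+T^{\ep(q-2)}Q_s^q$. Taking $q\geq2/\ep$, we get
\[
\sum_sEQ_s^2\lesssim T^{-\ep}.
\]
By \eqref{mix} and \eqref{cell}, $|\Cov(Q_s,Q_{s'})|\lesssim e^{-|s-s'|/K}$. We use this bound for $|s-s'|>\log^2T$, and the bound $(EQ_s^2+EQ_{s'}^2)/2$ for the other pairs. This gives
\[
\Var\Big[\sum_sQ_s\Big]\lesssim T^{-\ep}\log^2T+Te^{-(\log^2T)/K}\to0 .
\]
By polarization, $\sum_{j\leq nt}(D_n^{-1}d_j)^{\otimes2}\cip tU$. With $t=1$ we also have $E\max_j\tilde d_j^{\,4}\leq\sum_sEQ_s^2\to0$. These are the two hypotheses of the martingale functional central limit theorem \cite[Theorem 7.1.4]{EthKur86}. Thus $t\mapsto D_n^{-1}\sum_{j\leq nt}d_j$ converges in law on $[0,1]$ to a Brownian motion with covariance $U$.

The limit is continuous, and each block has length at most $2/k$ on this time scale. So if $k\to\infty$,
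\[
\varpi_n:=\max_{i\leq k}\max_{j\in B_i}\Big|D_n^{-1}\sum_{\tau_{i-1}<l\leq j}d_l\Big|\cip0 .
\]
This proves the claim on the maximum. Next, with $H_j=\sum_{\tau_{i-1}<l<j}\tilde d_l$ for $j\in B_i$,
\[
\sum_{i=1}^k(y^\top D_n^{-1}M_i)^2-\sum_{j=1}^n\tilde d_j^{\,2}=2\sum_{j=1}^nH_j\tilde d_j .
\]
The $H_j$ are predictable and bounded by $\varpi_n$. For any $\eta>0$, the last sum therefore coincides, with probability tending to one, with the martingale $\sum_jH_j1_{\{|H_j|\leq\eta\}}\tilde d_j$. Its second moment is at most $\eta^2(1+o(1))$. Hence the difference is $o_p(1)$.
\end{proof}

We shall use the following consequence of the Lindeberg theorem. If the vectors $y_i$ are functions of $X$, then
\begin{equation}\label{mclt}
\max_i|y_i|\cip0\ \text{ and }\ \sum_iy_i^{\otimes2}\cip U\quad\Longrightarrow\quad\sum_i(w_i-1)y_i\cib N(0,U).
\end{equation}
The Lindeberg condition holds because the $w_i$ have a fixed law with finite variance.

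\begin{Prop}\label{master}
Suppose that $r_n\geq T^\ep$, $\|\Lam\|Th^m=o(r_n)$ and $U_n\to U$. Then
\[
D_n^{-1}T\Lam(\tes-\theta^\star)\cil N(0,U).
\]
If moreover $k\to\infty$, $k\leq T$ and $k=o(r_n^2)$, then $D_n^{-1}T\Lam(\btes-\tes)\cib N(0,U)$.
\end{Prop}

\begin{proof}
Since $\|D_n^{-1}\|\leq r_n^{-1}$, the remainders in Lemma \ref{expansion} and the term $G_0-G_n$ are negligible. The first claim thus follows from Lemma \ref{fclt}.

By \eqref{G} and \eqref{cob}, $\sum_i|D_n^{-1}(S_i-M_i)|^2=O_p(k/r_n^2)=o_p(1)$. Hence Lemma \ref{fclt} shows that $y_i=D_n^{-1}S_i$ satisfies the hypotheses of \eqref{mclt}. We conclude by \eqref{exp2}, because $\bar w\cip1$ and $D_n^{-1}\sum_j\phi_j=O_p(1)$.
\end{proof}

\subsection{Proof of Theorems \ref{pointwise} and \ref{uniform}}
The necessity statements follow from Proposition \ref{sharp}(1), which is proved in Section \ref{sec:sharp}. Here we prove the other assertions.

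For Theorem \ref{pointwise}, take $\Lam=A_n/\sqrt T$ and $r_n=\sqrt T$. The conditions of Proposition \ref{master} hold by \eqref{range} and $Th^m=o(\sqrt{Th})$. The matrices $\Sig_n$ are bounded, so we may assume $\Sig_n\to\Sig$. Then $D_n/\sqrt T\to(\Sig+I)^{1/2}$, and both laws in the theorem converge to $N(0,\Sig)$.

For Theorem \ref{uniform}, note that (C2) and $\del_n=o(T^{-1/2})$ imply $k=o(T)$. Take
\[
r_n^2=T\del_n\max(\sqrt k,\,Th^m).
\]
Then $r_n\geq T^{\ep/2}$, $\sqrt k+Th^m=o(r_n)$ and $r_n=o(T\del_n)$. So Proposition \ref{master} applies.

To prove (1), let $\Lam=I_p$, and let $\zeta\sim N(0,I_p)$ be independent of everything else. The covariance of $r_nD_n^{-1}\zeta$ is $I_p-U_n$. Hence
\[
D_n^{-1}\{T(\tes-\theta^\star)+r_n\zeta\}\cil N(0,I_p),\qquad D_n^{-1}\{T(\btes-\tes)+r_n\zeta\}\cib N(0,I_p).
\]
Weak convergence to an absolutely continuous law is uniform over convex Borel sets \cite{Rao62}, and $\mcd_0$ is invariant under invertible linear maps. Let $\tilde\mcl_n$ and $\tilde\mcl_n^{\mathbf B}$ be the convolutions of $\mcl_n$ and $\mcl_n^{\mathbf B}$ with the law of $r_n\zeta/T$. We have shown that $\mcd_0(\tilde\mcl_n,\tilde\mcl_n^{\mathbf B})\cip0$. Since $P(r_n|\zeta|>T\del_n/2)\to0$, we have, uniformly over closed convex $F$,
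\[
\mcl_n(F)\leq\tilde\mcl_n(F^{\del_n/2})+o(1)\leq\tilde\mcl_n^{\mathbf B}(F^{\del_n/2})+o_p(1)\leq\mcl_n^{\mathbf B}(F^{\del_n})+o_p(1).
\]
The same holds with the two laws exchanged. As $0\leq\mcd_{\del_n}\leq1$, this gives \eqref{unif}.

In (2) we have $T\Sig_n\geq(T\del_n)^2I$ and $r_n=o(T\del_n)$, so $U=I$. The same argument then applies without the convolution. \qed

\subsection{Proof of Theorem \ref{honest}}
By Lemma \ref{expansion}, $\bges-\ges=O_p(\rho_n/\sqrt T)$. Markov's inequality transfers this bound to the conditional quantile $\hat z_n$. This proves \eqref{length}, because $\rho_n^2/T=1/n+\kappa(P_n)/T$.

For the coverage, take $\Lam=u^\top$ and put $s_n^2=T\Sig_n$. Passing to a subsequence, we may assume that either $s_n=o(T\del_n)$ or $s_n\gtrsim T\del_n$. In the first case, Proposition \ref{master} with $r_n=T\del_n$ has $U=0$. Thus $u^\top(\tes-\theta^\star)=o_p(\del_n)$, and the coverage tends to one.

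In the second case $s_n\gtrsim T^\ep$. Take $r_n^2=T\del_n\max(1,Th^m)$. Then $r_n\geq T^{\ep/2}$, $Th^m=o(r_n)$ and $r_n=o(s_n)$. Lemma \ref{fclt} and Proposition \ref{master} give
\begin{equation}\label{scalar}
\frac T{s_n}u^\top(\tes-\theta^\star)\cil N(0,1),\qquad\max_i|M_i|=o_p(s_n),\qquad\frac1{s_n^2}\sum_iM_i^2\cip1 .
\end{equation}
The boundary terms in \eqref{cob} need not be negligible now. We show that they cannot reduce the bootstrap variance, that is,
\begin{equation}\label{conserv}
\hat s_n:=\Big(\sum_iS_i^2\Big)^{1/2}\geq s_n(1+o_p(1)).
\end{equation}

Let $\tau_i'=\tau_i-\lceil K'h^{-1}\log T\rceil$ and $G_i'=E[G_{\tau_i}\mid\mcg_{\tau_i'}]$. By \eqref{mix} and \eqref{G}, we can fix $K'$ so large that $E|G_i'|^2\lesssim T^{-2}$. Since $k\log T=o(T)$, we have $\tau_i'>\tau_{i-1}$ for all $i$ when $n$ is large. Put $M_i'=\sum_{\tau_{i-1}<j\leq\tau_i'}d_j$. By \eqref{mean},
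\[
E\sum_i(M_i-M_i')^2\lesssim s_n^2\,\frac{k\log T}T+1=o(s_n^2).
\]
Consequently $\sum_i(M_i')^2$ and $\sum_iM_iM_i'$ are both $s_n^2(1+o_p(1))$. With $H_i'=G_{\tau_{i-1}}-(G_{\tau_i}-G_i')$, \eqref{cob} gives
\[
\sum_iS_iM_i'=\sum_iM_iM_i'+\sum_iH_i'M_i'-\sum_iG_i'M_i' .
\]
The last sum is $o_p(s_n)$ by the Cauchy--Schwarz inequality. The terms $H_i'M_i'$ are martingale differences with respect to $(\mcg_{\tau_i})$. All moments of $H_i'$ are bounded, and $E|M_i'|^4\lesssim T^2$ by \eqref{cell}. Splitting according to whether $(H_i')^2\leq T^\ep$ or not, we obtain
\[
E\Big(\sum_iH_i'M_i'\Big)^2\leq T^\ep\sum_iE(M_i')^2+O(1)\lesssim T^\ep s_n^2=o(s_n^4).
\]
Thus $\sum_iS_iM_i'=s_n^2(1+o_p(1))$. Since $\sum_iS_iM_i'\leq\hat s_n(\sum_i(M_i')^2)^{1/2}$, this proves \eqref{conserv}.

By \eqref{G} and $k\leq T$, we have $\max_i|G_{\tau_i}|=O_p(T^{\ep/2})$. Together with \eqref{scalar} and \eqref{conserv}, this gives $\max_i|S_i|=o_p(\hat s_n)$. Apply \eqref{mclt} to $y_i=S_i/\hat s_n$. The other terms on the right of \eqref{exp2} are $o_p(s_n)$, so
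\[
Tu^\top(\btes-\tes)/\hat s_n\cib N(0,1).
\]
Hence $T\hat z_n/\hat s_n\cip z$, the $(1-\beta/2)$-quantile of $N(0,1)$. By \eqref{conserv}, $T\hat z_n\geq s_n(z+o_p(1))$. By \eqref{scalar}, the lower limit of the coverage is at least $1-\beta$. \qed

\subsection{Proof of Theorem \ref{lower}}\label{sec:lower}
We must first check that the perturbed structures form a regular class. We use Harris' theorem in the following form; see \cite{HaiMat11}, and \cite[Section 3]{Hai21} for this version of the overlap condition. Suppose that a Markov kernel $\Pi$ and a function $g\geq1$ satisfy $\Pi g\leq\varrho g+K$ with $\varrho<1$, and that
\begin{equation}\label{overlap}
\|\Pi(x,\cdot)-\Pi(y,\cdot)\|_{TV}\leq\frac12\qquad\text{whenever }g(x)+g(y)\leq\frac{3K}{1-\varrho}.
\end{equation}
Then $\Pi$ has a unique invariant law $\pi$, and $\|\Pi^j(x,\cdot)-\pi\|_g\leq K'e^{-j/K'}g(x)$, where $K'$ depends only on $\varrho$ and $K$.

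\begin{Lem}\label{stable}
Let $P_0$ be as in Theorem \ref{lower}. Let $P^{(l)}$, with a real or integer index $l\to\infty$, be structures with the drift of $P_0$ which satisfy {\rm(R1)} and {\rm(R2)} uniformly. Suppose that their scale coefficients are uniformly bounded and converge pointwise to $C$. Suppose also that, for each $t$,
\[
\|\Pi_t^{(l)}(x,\cdot)-\Pi_t(x,\cdot)\|_{TV}\to0\quad\text{locally uniformly in }x,
\]
where $\Pi_t$ is the kernel of $P_0$. Then $\{P_0\}\cup\{P^{(l)}:l\geq l_0\}$ is regular for some $l_0$.
\end{Lem}

\begin{proof}
The conditions on the drift, the scale and $\nu$ give $\mca^{(l)}g_q\leq K-g_q/K$ for each even $q$, uniformly in $l$. Hence
\begin{equation}\label{lyap}
\Pi_t^{(l)}g_q\leq e^{-t/K}g_q+K^2 .
\end{equation}
So the drift condition of Harris' theorem holds with the same constants for all $t\geq1$.

Take $q=2$. Since $P_0$ satisfies (R3), there is $t\geq1$ for which $\Pi_t$ satisfies \eqref{overlap} with $1/4$ in place of $1/2$. Then $\Pi_t^{(l)}$ satisfies \eqref{overlap} for all $l\geq l_0$. Harris' theorem gives (R3) for $q=2$ uniformly in $l\geq l_0$, where \eqref{lyap} handles the intermediate times and the moments of $\pi^{(l)}$. This in turn gives the overlap condition on any bounded set, at a time which does not depend on $l\geq l_0$. A second application of Harris' theorem gives (R3) for every even $q$.

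Comparing $\pi^{(l)}$ and $\pi$ with $\Pi_t^{(l)}(0,\cdot)$ and $\Pi_t(0,\cdot)$ for large $t$, we see that $\|\pi^{(l)}-\pi\|_{TV}\to0$. All moments are bounded. Therefore $\mbbh_1$, $\mbbh_2$ and their first two derivatives converge uniformly on $\bar\Theta$ to those of $P_0$. Under $P_0$ each maximizer is interior and unique, with a negative definite Hessian. So (R4) holds uniformly after $l_0$ is increased.
\end{proof}

Under $P_{\lam,J}$ the path coincides with that under $P_0$ until the first jump of $L$. The laws of the paths on $[0,t]$ are therefore at distance at most $\lam t$. Lemma \ref{stable} applies to any family along which $\lam\to0$ and $\lam J^q\to0$ for all even $q$. In particular it provides $\lam_0$.

Write $\gam_1^0=\gam_1^\star(P_0)$, which is nonzero because $c\neq0$. The integrand of $\mbbh_1$ is maximized pointwise when the scale is correct. Hence, on these regular classes,
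\begin{equation}\label{shift}
\gam_1^\star(P_{\lam,J})=\gam_1^0\sqrt{1+\lam J^2},\qquad\kappa(P_{\lam,1})=\frac{\lam}{(1+\lam)^2}\leq\lam .
\end{equation}

Suppose that \eqref{cover} holds on a class containing $P_n$ and $P_n'$, and that the two laws of the sample are at distance at most $\eta+o(1)$. Under $P_n$, the interval then contains both targets with probability at least $1-2\beta-\eta-o(1)$. Thus
\begin{equation}\label{twopoint}
\liminf_{n\to\infty}P_n\left(|I_n|\geq|\gam_1^\star(P_n)-\gam_1^\star(P_n')|\right)\geq1-2\beta-\eta .
\end{equation}
The observation horizon $T'=T+(m-1)h$ lies in $[T,2T]$ for large $n$.

\medskip\noindent\textbf{Proof of (1).}
Suppose that (C3) holds. We have $h^m=o(n^{-1/2})=o(\del_n)$, so Theorem \ref{honest} with $k=\lceil\sqrt T\rceil$ gives the required intervals.

Suppose that (C3) fails. Along a subsequence, $a_n:=\max(T\del_n,1)=T^{o(1)}$. Put
\begin{equation}\label{rare}
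\lam_n=\frac1{T\log T},\qquad J_n^2=a_n\log^2T .
\end{equation}
Along the subsequence, $\lam_nJ_n^q\to0$ for every $q$. So $P_0$ and the $P_{\lam_n,J_n}$ with large $n$ form a regular class. The laws of the sample are at distance at most $2/\log T$. By \eqref{shift}, the targets differ by an amount of order $a_nT^{-1}\log T\geq\del_n\log T$. Now \eqref{twopoint} excludes $|I_n|=O_p(\del_n)$ under $P_0$.

The last assertion of (1) follows from $Tn^{-1/2}=\sqrt{nh^2}$.

\medskip\noindent\textbf{Proof of (2).}
Let $\eta=(1-2\beta)/4$, $\mu=\lam_nT'$ and $\mu'=\mu+\eta(\sqrt\mu+1)$. Then $\lam_n'=\mu'/T'$ is at most $2\lam_0$ for large $n$. Given the number of jumps on $[0,T']$, the law of the sample does not depend on the intensity. So the distance between the laws of the sample under $P_{\lam_n,1}$ and $P_{\lam_n',1}$ is at most the distance between Poisson laws with means $\mu$ and $\mu'$. By coupling and by Pinsker's inequality, this is at most
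\[
\min\left\{\mu'-\mu,\ \frac{\mu'-\mu}{2\sqrt\mu}\right\}\leq2\eta .
\]
By \eqref{shift}, the targets differ by at least a constant multiple of $\sqrt{\lam_n/T}+1/T$. The claim follows from \eqref{twopoint}, with $2\eta$ in place of $\eta$.

\medskip\noindent\textbf{Proof of (3).}
Since $nh^2\to0$, we can choose $\lam_n$ with $\sqrt n\lam_n\to\infty$ and $T\lam_n\to0$. By Lemma \ref{expansion}, both endpoints of $\hat I_n(0)$ are $\gam_1^0+O_p(n^{-1/2})$ under $P_0$. The same is then true under $P_{\lam_n,1}$, because the distance between the laws of the sample tends to zero. But $\gam_1^\star(P_{\lam_n,1})$ is at a distance of order $\lam_n$ from $\gam_1^0$. \qed

\subsection{Proof of Proposition \ref{sharp}}\label{sec:sharp}
\subsubsection{Necessity of $k_n\to\infty$}
Let $m=1$, and suppose that $k$ is constant along a subsequence. Work under $P_{\lam_0,1}$, and let $\Delta_j$ denote the increment over $(t_{j-1},t_j]$. We have
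\[
E\sum_{j=1}^n\left|(\Delta_jX)^2-(\Delta_j(W+L))^2\right|\lesssim nh^{3/2}=o(\sqrt T).
\]
The variables $(\Delta_j(W+L))^2$ are i.i.d., with mean $h(\gam^\star)^2$, variance $\lam_0h+O(h^2)$ and fourth moment $O(h)$. By Lyapunov's theorem, the variables
\[
y_i=T^{-1/2}\{Y_2(B_i)-|B_i|h(\gam^\star)^2\},\qquad i\leq k,
\]
converge jointly to independent $N(0,\lam_0/k)$ variables. In particular, $\sqrt T(\ges-\gam^\star)$ has a nondegenerate normal limit.

Choose $K$ so that the event $\{K^{-1}\leq w_i\leq K\text{ for all }i\leq k\}$ has probability $p_0>0$. For each $\eta>0$, the event $\{\max_i|y_i|\leq\eta\}$ has a positive limiting probability. On it, \eqref{explicit} gives
\[
\pb\left(\sqrt T|\bges-\ges|\leq K'\eta\right)\geq p_0,
\]
where $K'$ does not depend on $\eta$. On the other hand, the limit of $P(\sqrt T|\ges-\gam^\star|\leq2K'\eta)$ is $O(\eta)$. For small $\eta$, this contradicts both the conclusion of Theorem \ref{pointwise} and \eqref{unif}.

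\subsubsection{Necessity of $k_n/T_n\to0$ and of {\rm(C2)}}
Now let $k\to\infty$ and work under $P_0$. The variable $y_i=Y_1(B_i)$ is the increment of $X$ over the $i$-th block. It is centered Gaussian with variance $\sigma_i^2=1-e^{-|B_i|h}$. Hence $s_n^2:=\sum_i\sigma_i^2$ is of exact order $\min(k,T)$, and $\sum_i\sigma_i^4\lesssim s_n^4/k$.

If $t$ lies outside the block, at distance $x$ from it, then $\Cov(y_i,X_t)=\pm\frac12\sigma_i^2e^{-x}$, with a constant sign on each side. Telescoping gives $\sum_{i'\neq i}|\Cov(y_i,y_{i'})|\leq\sigma_i^2$. It follows that
\[
\Var\Big[\sum_iy_i^2\Big]\leq4\sum_i\sigma_i^4=o(s_n^4),\qquad E\max_iy_i^4\leq3\sum_i\sigma_i^4=o(s_n^4).
\]
Also $\sum_iy_i=X_T-X_0=O_p(1)$. By \eqref{explicit} and \eqref{mclt},
\[
\frac T{s_n}(\aes-\al^\star)\cip0,\qquad\frac T{s_n}(\baes-\aes)\cib N(0,1).
\]
The conclusion of Theorem \ref{pointwise} therefore forces $s_n^2=o(T)$, that is, $k=o(T)$. Testing \eqref{unif} on $F=\{|\al|\leq s_n/T\}$ forces $T\del_n/s_n\to\infty$. Since $T\del_n=o(\sqrt T)$, this gives $k=o(T)$ and (C2).

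\subsubsection{Necessity of {\rm(C3)}}
We may now assume \eqref{range}. Suppose that (C3) fails, and use the regular class built from \eqref{rare}. By Lemma \ref{expansion}, $\ges-1$ and $\bges-\ges$ are $O_p(n^{-1/2})=o_p(T^{-1})$ under $P_0$. The same then holds under $P_{\lam_n,J_n}$.

Let $F=\{|\gam|\leq1/T\}$. Under $P_{\lam_n,J_n}$ we have $\mcl_n^{\mathbf B}(F)\cip1$. However, $F^{\del_n}\subset\{|\gam|\leq2a_n/T\}$, while $\gam^\star-1$ is of order $a_nT^{-1}\log T$. Thus $\mcl_n(F^{\del_n})\to0$ along the subsequence, and \eqref{unif} fails. This completes part (1).

\subsubsection{Wiener driven structures}
Let $\varphi\not\equiv0$ be smooth and supported in $[0,1]$, with $0\leq\varphi\leq1$. For $l\geq1$, let $P^{(l)}$ be obtained from $P_0$ by replacing the scale by $C_l(x)=1+\varphi(x-l)$. The two paths coincide until they enter $[l,\infty)$.

For $\vartheta\in(0,1)$, the generator of $P_0$ satisfies
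\[
\mca e^{\vartheta x^2}=\{\vartheta-2\vartheta(1-\vartheta)x^2\}e^{\vartheta x^2}\leq K .
\]
By optional stopping, the probability of entering $[l,\infty)$ from $x$ by time $t$ is at most $(e^{\vartheta x^2}+Kt)e^{-\vartheta l^2}$. Lemma \ref{stable} shows that $\mcp=\{P_0\}\cup\{P^{(l)}:l\geq l_0\}$ is regular. Since $Ee^{\vartheta X_0^2}<\infty$, the laws of the sample under $P_0$ and $P^{(l)}$ are at distance $O(Te^{-\vartheta l^2})$.

The invariant density of $P^{(l)}$ is proportional to $C_l^{-2}(x)\exp(-\int_0^x2yC_l^{-2}(y)dy)$. This function lies between $e^{-x^2}/4$ and $e^{-x^2/4}$. Therefore
\[
\gam^\star(P^{(l)})^2-1=\pi^{(l)}(C_l^2-1)\gtrsim e^{-(l+1)^2}.
\]
Take $l_n^2=(1+\ep/2)\log T$, and choose $\vartheta<1$ with $\vartheta(1+\ep/2)>1$. The distance between the laws of the sample tends to zero, while $\gam^\star(P^{(l_n)})-1\geq T^{-1-\ep}$ for large $n$. The first assertion of part (2) follows from \eqref{twopoint}.

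If $nh^2\leq T^{-\eta}$, take $\ep<\eta/2$. Then $n^{-1/2}=o(T^{-1-\ep})$, and the argument for Theorem \ref{lower}(3) shows that the coverage of $\hat I_n(0)$ under $P^{(l_n)}$ tends to zero. \qed

\end{document}
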